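\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ed}{{\rm d}}
\newcommand{\la}{\lambda}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Universal integrable deformations]{Universal integrable deformations of Birkhoff normal forms with arbitrary pole part}
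\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Birkhoff normal form of Poincar\'e rank one has a universal integrable deformation if its pole part is a regular matrix (Malgrange). For diagonalizable pole parts, Sabbah constructed a distinguished deformation, and Cotti proved a relative universal property for it. We treat pole parts of arbitrary size and Jordan type, under an explicit genericity condition on the residue. We construct a deformation which induces every integrable deformation, along a unique map, up to a unique polynomial gauge transformation. No gauge transformation is needed precisely when the deformed pole part is holomorphically Jordanizable. The base of the universal deformation is smooth. Its dimension depends on the Gevrey order of the formal splitting into Jordan blocks, which decides whether blocks with a common eigenvalue can be separated.
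\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1. {\bf Integrable deformations and Malgrange's problem.}
A solution of a Riemann--Hilbert--Birkhoff problem of Poincar\'e rank one is a connection $\nabla^o$ on the trivial bundle over $\mathbb P^1$ with matrix
\begin{equation}\label{bnf}
\Omega_o=-\Big(A_o+\frac{B_o}{z}\Big)\ed z,\qquad A_o,B_o\in M(n,\C).
\end{equation}
An \emph{integrable deformation} of $\nabla^o$ over a germ of complex manifold $(X,x_o)$ is a flat connection $\nabla$ with matrix
\begin{equation}\label{def}
\Omega=-\Big(A(x)+\frac{B_o}{z}\Big)\ed z-z\,C(x),\qquad A(x_o)=A_o .
\end{equation}
Here the \emph{pole part} $A$ is a holomorphic matrix, and $C$ is a matrix of holomorphic $1$-forms. Flatness means
\begin{equation}\label{int}
\ed C=0,\qquad C\wedge C=0,\qquad [A,C]=0,\qquad \ed A=C+[C,B_o].
\end{equation}
The shape \eqref{def} is no restriction: a flat deformation defined only near $z=\infty$, with a pole of Poincar\'e rank one, takes this form in a suitable holomorphic frame \cite[Th.\,VI.2.1]{Sab07}.

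Malgrange's problem is to describe all solutions of \eqref{int} through a given $A_o$, and in particular to decide whether they are pull-backs of a single one. He singled out the case of non-regular $A_o$ as very difficult \cite[Rk.\,3.8]{Mal83a}.

\medskip
\noindent 1.2. {\bf The theorems of Malgrange, Sabbah and Cotti.}
If $A_o$ is \emph{regular}, that is, has one Jordan block per eigenvalue, then a universal deformation exists and has dimension $n$ \cite{Mal83a,Mal86}. For simple spectrum it is the isomonodromic deformation of \cite{JMU81,Mal83b}.

Suppose that $A_o$ is diagonalizable with multiple eigenvalues. Following the analysis of Cotti, Dubrovin and Guzzetti \cite{CDG19}, Sabbah \cite{Sab21} constructed, under a non-resonance condition, an $n$-dimensional deformation which separates the eigenvalues. Cotti \cite{Cot} proved that it induces every deformation for which $A$ and $C$ are holomorphically diagonalizable and the eigenvalues of $A$ have distinct differentials. The same paper characterizes holomorphically Jordanizable matrices in several variables, with a view to extending the theory beyond the diagonalizable case.

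In rank two every matrix is regular or scalar, and Hertling \cite{Her21} gave a complete classification. We know of no earlier general result for pole parts which are neither regular nor diagonalizable.

\medskip
\noindent 1.3. {\bf Results.}
Let $A_o$ be arbitrary. Write it in upper triangular Jordan form, with blocks $a=1,\dots,k$ of sizes $m_a$ and eigenvalues $u_a$. Cut $B_o$ into blocks accordingly, and let $\Phi_{ab}$ be the bottom left entry of its $(a,b)$ block. For an eigenvalue $u$, let $\Phi^u_{\geq m}$ be the principal submatrix of $\Phi$ on the indices with $u_a=u$ and $m_a\geq m$. Let $S^u_m$ be the Schur complement of $\Phi^u_{\geq m+1}$ in $\Phi^u_{\geq m}$. These matrices were introduced by Lidskii in the perturbation theory of eigenvalues \cite{Lid66,MBO97}.

\medskip
\noindent{\bf Property LNR} (Lidskii non-resonance). For every eigenvalue $u$ of $A_o$:
\begin{itemize}
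\item[(L1)] the matrices $S^u_m$ with $m\geq2$, which are defined successively for decreasing $m$, are invertible and have simple spectrum;
\item[(L2)] $S^u_1$ has simple spectrum, and no two of its eigenvalues differ by a rational number.
\end{itemize}

\medskip
For each $A_o$, this holds for all $B_o$ outside countably many algebraic hypersurfaces. Finitely many suffice unless some eigenvalue has two blocks of size one.

Under Property LNR, $\nabla^o$ splits formally at $z=\infty$ into $k$ summands, one for each Jordan block (Proposition \ref{central}). Let $P^o_a\in M(n,\C\ps{z^{-1}})$ be the projectors. A series $\sum c_jz^{-j}$ is \emph{$1$-Gevrey} if $\|c_j\|\leq K^{j+1}j!$ for some $K$. Such series form a ring, so the sets $I\subseteq\{1,\dots,k\}$ for which $P^o_I=\sum_{a\in I}P^o_a$ is $1$-Gevrey form a Boolean algebra. We call its atoms the \emph{packets} of $\nabla^o$, and denote their number by $s$. The splitting by eigenvalues is $1$-Gevrey \cite[\S3.2]{Bal00}, so the blocks of a packet have the same eigenvalue.

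\begin{thm}\label{main}
Assume Property LNR. There is an integrable deformation $\nabla^{\rm un}$ of $\nabla^o$, over a smooth germ $(T,0)$ of dimension $n-k+s$, such that the following holds for every integrable deformation $\nabla$ over any $(X,x_o)$.
\begin{enumerate}
\item There is a unique pair $(\varphi,G)$, where $\varphi\colon(X,x_o)\to(T,0)$ is holomorphic, $G\in GL(n,\mathcal O_{X,x_o}[z])$ and $G(z,x_o)=\Id$, such that
\[G^{-1}\Omega\,G+G^{-1}\ed G=\varphi^*\Omega^{\rm un}.\]
\item The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\nabla=\varphi^*\nabla^{\rm un}$;
\item[(b)] $A$ is holomorphically similar near $x_o$ to a matrix in Jordan form;
\item[(c)] the sizes of the Jordan blocks of $A(x)$ do not depend on $x$.
\end{itemize}
\end{enumerate}
\end{thm}

Part (1) makes no assumption on the deformation. Part (2) says that $\nabla^{\rm un}$ is universal, in the strict sense, among deformations with holomorphically Jordanizable pole part. Formally, $\nabla^{\rm un}$ deforms each Jordan block as in Malgrange's theorem, subject to one constraint: the blocks of a packet keep a common eigenvalue.

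\begin{cor}\label{cor}
Assume Property LNR.
\begin{enumerate}
\item In every integrable deformation the eigenvalues of $A$ are holomorphic functions, and at most $s$ of them are distinct. This bound is attained.
\item Some integrable deformation has a pole part with generically simple spectrum if and only if $A_o$ is diagonalizable.
\item Some integrable deformation induces all others, without gauge transformation, if and only if $A_o$ is regular.
\end{enumerate}
\end{cor}

\begin{rem}
For regular $A_o$, the deformation $\nabla^{\rm un}$ is Malgrange's, and for diagonalizable $A_o$ it is Sabbah's. In both cases $s=k$. In general $s$ can be smaller, and it depends on $B_o$ (Appendix \ref{exp}). Corollary \ref{cor}(3) shows that the gauge transformation cannot be dispensed with. We make no claim when Property LNR fails, as it does at caustics of Frobenius manifolds. The statement is false without (L2), see Appendix \ref{exr}.
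\end{rem}

The main difficulty is that $x_o$ may be a turning point of $\nabla$. The formal splitting always extends order by order in $x$, but its pole order at $z=\infty$ could grow with the order in $x$. To bound it, we use $\la=-\nabla_{\partial_z}$ as the independent variable. This is the classical point of view of microdifferential systems, $(a,b)$-modules and the local Fourier transform \cite{Mal83a,Bar93,BE04}. Each Jordan block becomes a connection of rank one. Kedlaya's theorem \cite{Ked10,Ked11} leaves finitely many scales $\la\sim x^\kappa$ at which these connections could merge. At each scale a Liouville argument shows that they can only be translated in $\la$, and that unequal translations split the whole deformation.

\medskip
\noindent 1.4. {\bf Structure of the paper.}
Section \ref{s2} describes the formal structure of $\nabla^o$ and a formal model for its deformations. Section \ref{s3} proves the bound on pole orders. In Section \ref{s4} we construct $\nabla^{\rm un}$ and prove Theorem \ref{main} and Corollary \ref{cor}. The Appendix contains two examples.

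\section{The central fibre and the formal model}\label{s2}

\subsection{Formal deformations and the splitting lemma}
Put $t=z^{-1}$. A \emph{formal deformation} is a free $\C\ps{t,x}$-module $L$ of finite rank, with a flat connection on $L[t^{-1}]$, such that $L$ is preserved by
\[\la:=t^2\nabla_{\partial_t}\qquad\text{and}\qquad t\nabla_{\partial_{x_j}}.\]
Its \emph{pole part} is the action of $\la$ on $L/tL$. For \eqref{def}, these operators have matrices $A+tB_o$ and $-C$. We write $L_o$ for the $\C\ps t$-module defined by \eqref{bnf}. Setting $\partial:=t^{-1}$, we have
\[\la t-t\la=t^2,\qquad \partial\la-\la\partial=1.\]

To \emph{twist} is to add a scalar form $\ed(f(x)z)+\gamma\,\ed t/t$ to the connection. This replaces $\la$ by $\la-f+\gamma t$. It adds $\gamma\,\Id$ to $S^u_1$, and changes neither the other $S^u_m$ nor any horizontal projector.

Let $D\supseteq\C$ be a principal ideal domain and $\Lambda$ a free $D\ps y$-module of finite rank. Let $\theta$ be an operator on $\Lambda[y^{-1}]$ with $\theta(gv)=y\,\partial_yg\cdot v+g\,\theta v$. The following is the classical splitting lemma \cite{Was65,Bal00}.

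\begin{lem}\label{split}
Suppose that $y^d\theta$ preserves $\Lambda$, and that its characteristic polynomial on $\Lambda/y\Lambda$ has all its roots in $D$. For any two distinct roots $c,c'$, suppose that $c-c'$ is a unit if $d>0$, and that $c-c'+j$ is a unit for all $j\in\Z$ if $d=0$. Then the decomposition of $\Lambda/y\Lambda$ into generalized eigenspaces lifts uniquely to a decomposition of $\Lambda$ stable under $y^d\theta$.
\end{lem}

Indeed, each order in $y$ requires solving a Sylvester equation, whose determinant is a product of the listed units.

\begin{cor}\label{hensel}
Let $D'\supseteq D$ be a field. Suppose that $\Lambda\otimes D'\ps y$ has a basis $(f_a)$ with
\[\theta f_a=y^{-d_a}(c_a+O(y))f_a,\qquad d_a\geq0,\quad c_a\in D.\]
Suppose that the following are units of $D$, where $a\neq b$: $c_a$ if $d_a>0$; $c_a-c_b$ if $d_a=d_b>0$; and $c_a-c_b+j$, $j\in\Z$, if $d_a=d_b=0$. Then the projectors onto the lines spanned by the $f_a$ preserve $\Lambda$.
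\end{cor}

\begin{proof}
Apply Lemma \ref{split} with $d=\max d_a$. By uniqueness over $D'$, it splits off the lines with $d_a=d$. Repeat on the remaining summand.
\end{proof}

\subsection{Splitting into Jordan blocks}
From now on we assume Property LNR.

\begin{prop}\label{central}
There is a $\la$-stable decomposition $L_o=\bigoplus_{a=1}^kL_{o,a}$ such that the pole part of $L_{o,a}$ is one Jordan block, of size $m_a$ and eigenvalue $u_a$.

More precisely, fix an eigenvalue $u$, and twist so that $u=0$ and $S^u_1$ has no rational eigenvalue. If $u_a=0$, then $L_{o,a}$ is free of rank one over $\C\ps\la$, we have $L_{o,a}[t^{-1}]=L_{o,a}[\la^{-1}]$, and a generator satisfies
\begin{equation}\label{gen}
\partial f_a=\la^{-m_a}(\gamma_a+O(\la))f_a .
\end{equation}
The $\gamma_a$ with $m_a=m$ are the eigenvalues of $S^u_m$ if $m\geq2$, and of $S^u_1-\Id$ if $m=1$.
\end{prop}

\begin{proof}
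Lemma \ref{split} separates the eigenvalues of $A_o$, without changing the diagonal blocks of $A_o+tB_o$ modulo $t^2$. So we may assume that $A_o$ is nilpotent.

Let $j\in\Z$, and let $w\in t^jL_o$ satisfy $\la w\in t^{j+1}L_o$. Sending the class of $w$ modulo $t^{j+1}L_o$ to the class of $\la w$ modulo $\la t^{j+1}L_o+t^{j+2}L_o$ defines a linear map $\ker A_o\to\operatorname{coker}A_o$. Its matrix is $\Phi+jE$, where $E$ is the diagonal projector on the blocks of size one. It is invertible, since its determinant is $\det\Phi_{\geq2}\cdot\det(S_1+j)$.

Hence $\la$ is injective on $L_o[t^{-1}]$, and $t^{j+1}L_o\subseteq\la t^jL_o+t^{j+2}L_o$. By completeness, and since $A_o^n=0$,
\[\la^nt^jL_o\subseteq t^{j+1}L_o\subseteq\la t^jL_o .\]
So the $\la$-adic and $t$-adic topologies agree, $L_o[t^{-1}]=L_o[\la^{-1}]$, and $L_o$ is free over $\C\ps\la$. A basis is formed by the last vectors $e_a$ of the Jordan blocks. The case $j=0$ gives
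\begin{equation}\label{rel}
\partial\la^{m_b}e_b\equiv\sum_a\Phi_{ab}e_a\pmod{\la L_o}.
\end{equation}

Let $m=\max m_a$. By \eqref{rel}, $\la^m\partial$ preserves $L_o$. Suppose that $m\geq2$. Modulo $\la$, this operator sends $e_b$ to $\sum_a\Phi_{ab}e_a$ if $m_b=m$, and to $0$ otherwise. Its nonzero eigenvalues are those of $S_m$. Lemma \ref{split} splits off one line \eqref{gen} for each of them.

Let $\pi$ be the projection onto the remaining summand. The $\pi e_b$ with $m_b<m$ form a basis of it, and $\sum_a\Phi_{ab}\pi e_a\equiv0$ when $m_b=m$. Eliminating the $\pi e_a$ with $m_a=m$ gives \eqref{rel} again, with $\Phi$ replaced by its Schur complement. We continue in this way until only blocks of size one are left. There $\la\partial$ has residue $S_1-\Id$, and Lemma \ref{split} applies with $d=0$.

The projectors commute with $t=\partial^{-1}$. By \eqref{gen} we have $tL_{o,a}=\la^{m_a}L_{o,a}$, so that $L_{o,a}/tL_{o,a}\cong\C[\la]/(\la^{m_a})$.
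\end{proof}

\subsection{Sheets and the formal model}
The next lemma is the usual shearing transformation.

\begin{lem}\label{shear}
Let $D$ be $\C$ or $\C\ps x$, with $x$ one variable. Let $\Lambda$ have a basis $e_1,\dots,e_m$ over $D\ps t$, $m\geq2$, in which $\la$ has matrix $J+tB(t)$, with $J$ a nilpotent Jordan block. Suppose that the bottom left entry $\gamma$ of $B(0)$ is a unit. Let $\widetilde\Lambda$ be spanned over $D\ps{t^{1/m}}$ by the vectors $t^{(j-m)/m}e_j$. Then $\Lambda=\widetilde\Lambda\cap\Lambda[t^{-1}]$, and $\widetilde\Lambda$ is a direct sum of $m$ lines stable under $t^{-1/m}\la$.
\end{lem}

\begin{proof}
The exponents $(j-m)/m$ lie in $(-1,0]$, which gives the first claim. The operator $t^{-1/m}\la$ preserves $\widetilde\Lambda$, and its characteristic polynomial modulo $t^{1/m}$ is $Y^m-\gamma$. Apply Lemma \ref{split}.
\end{proof}

Let $p$ be the least common multiple of the $m_a$. Over $\C\ls{t^{1/p}}$, the module $L_o$ therefore splits into $n$ connections of rank one, which we call \emph{sheets}. They are indexed by the pairs $i=(a,\zeta)$ with $\zeta^{m_a}=1$. Let $P^o_i$ be their projectors. The sheet $i$ has connection form $\ed q^o_i+\alpha_i\,\ed t/t$, where $q^o_i$ is a polynomial in $\zeta z^{1/m_a}$ depending only on $a$. If $m_a=1$, then $q^o_i=-u_az$. Otherwise
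\[q^o_i=-u_az-\frac{m_a}{m_a-1}\,\gamma_a^{1/m_a}\big(\zeta z^{1/m_a}\big)^{m_a-1}+\text{lower terms}.\]
By (L1), for distinct sheets $i,j$ belonging to blocks $a,b$,
\begin{equation}\label{deg}
\deg_z(q^o_i-q^o_j)=\begin{cases}1&\text{if }u_a\neq u_b,\\ 1-1/\max(m_a,m_b)&\text{if }u_a=u_b.\end{cases}
\end{equation}
Degree $0$ means here that $q^o_i=q^o_j$, and then $\alpha_i-\alpha_j\notin\Q$ by (L2). So the sheets are pairwise non-isomorphic.

For $\tau=(\tau_{a,j})\in\C^n$, where $1\leq j\leq m_a$, put
\[\rho_{(a,\zeta)}(z,\tau)=\sum_{j=1}^{m_a}\tau_{a,j}\big(\zeta z^{1/m_a}\big)^j .\]

\begin{defn}
The \emph{formal model} $L^{\rm mod}$ is the module $L_o\ps\tau$ with the flat connection $\nabla^o+\sum_i\ed\rho_i\cdot P^o_i$.
\end{defn}

The terms added to $\la$ and to $t\nabla_{\partial_\tau}$ are Galois invariant and preserve the lattices $\widetilde\Lambda$ of Lemma \ref{shear}. So they preserve each $L_{o,a}\ps\tau$, and $L^{\rm mod}$ is a formal deformation. On the block $a$, the operator $\la-u_a+\tau_{a,m_a}$ maps $t^{j/m_a}\widetilde\Lambda$ into $t^{(j+1)/m_a}\widetilde\Lambda$, so it is nilpotent modulo $t$. It has a cyclic vector at $\tau=0$, and hence for small $\tau$. Thus the pole part of $L^{\rm mod}$ is holomorphically Jordanizable, with blocks of size $m_a$ and eigenvalue $u_a-\tau_{a,m_a}$.

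\section{Formal splitting of one-parameter deformations}\label{s3}

Let $L$ be a formal deformation with central fibre $L_o$. Parallel transport in $x$ identifies $L\otimes\C\ls{t^{1/p}}\ps x$ with the constant family. So $P^o_i$ and $P^o_a$ extend uniquely to horizontal projectors $P_i$ and $P_a$. Since the sheets are pairwise non-isomorphic, every idempotent commuting with $\la$ is a sum of some of the $P_i$. We say that a series in $\C\ls{t^{1/p}}\ps x$ is \emph{meromorphic} if it lies in $\C\ps{t^{1/p},x}[t^{-1}]$, that is, if its pole order in $t$ is bounded.

In this section $x$ is one variable and $F=\C\ls x$. We say that $L$ has \emph{constant block sizes} if its pole part has Jordan blocks of sizes $m_1,\dots,m_k$ over the algebraic closure of $F$.

\begin{thm}\label{formal}
Let $L$ be a one-parameter formal deformation of $L_o$.
\begin{enumerate}
\item The projectors $P_i$ are meromorphic.
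\item Let $L'\subseteq L[t^{-1}]$ be another formal deformation, with $L'[t^{-1}]=L[t^{-1}]$ and with the same reduction $L_o$ at $x=0$. If both have constant block sizes, then $L'=L$.
\end{enumerate}
\end{thm}

We allow $L_o$ to be replaced by a sum of some of the $L_{o,a}$, and prove (1) by induction on the number $k$ of blocks. Twists and substitutions $x\mapsto x^h$ do not affect the statements. After separating the eigenvalues of $A_o$ by Lemma \ref{split} and twisting, we may assume that
\begin{equation}\label{norm}
A(0)\text{ is nilpotent},\qquad \Tr A(x)=0,\qquad \gamma_a\notin\Q\ \text{ if }m_a=1 .
\end{equation}
Put $\nabla_x=\nabla_{\partial_x}$ and $\eta=t\nabla_x$. Let $A$ and $-C$ be the actions of $\la$ and $\eta$ on $L/tL$.

\subsection{The connection in the variables $(\la,x)$}
By Proposition \ref{central} and $x$-adic completeness, $L$ is free of rank $k$ over $R=\C\ps{\la,x}$. The same holds for $t^{-1}L$, which is a twist of $L$. The polynomial $\Delta=\det(\la-A(x))$ annihilates $t^{-1}L/L$. Hence the maps $\partial,\nabla_x\colon L\to t^{-1}L$ extend to a flat connection in the variables $(\la,x)$ on
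\[\cN:=L[\Delta^{-1}].\]
We have $(L/x^jL)[t^{-1}]=(L/x^jL)[\la^{-1}]$ for all $j$. So, in an $R$-basis of $L$, each $P_a$ is a matrix in $M(k,\C\ls\la\ps x)$. We regard it as a fixed formal sum of monomials $\la^ix^j$, with $i\in\Z$ and $j\geq0$.

\subsection{Monomial orders}
For $\kappa\in\Q_{>0}$, let $\kappa^\pm$ be the order on the monomials $\la^ix^j$, $i,j\in\Q$, in which $x$ has weight $1$ and $\la$ has weight $\kappa$ plus or minus an infinitesimal. Let $0^+$ and $\infty^-$ be the two lexicographic limits. A monomial is \emph{small} or \emph{large} according as its weight is positive or negative.

Each order defines a field $\mathbb H$ of series with well-ordered support. A flat connection of rank one over $\mathbb H$ has a generator with connection form
\begin{equation}\label{rk1}
\ed Q+\alpha\frac{\ed\la}\la+\mu\frac{\ed x}x,\qquad\alpha,\mu\in\C,
\end{equation}
where $Q$ is a sum of large monomials. The series $Q$, and the classes of $\alpha,\mu$ modulo $\Q$, are invariants.

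\begin{defn}
An order is \emph{standard} if the series $P_a$ belong to $M(k,\mathbb H)$ and are the projectors of a decomposition of $\cN\otimes\mathbb H$ into connections of rank one, such that on the $a$-th line:
\begin{itemize}
\item if $m_a\geq2$, then $Q$ has leading term $\gamma_a\la^{1-m_a}/(1-m_a)$;
\item if $m_a=1$, then $Q=0$, $\alpha\in\gamma_a+\Q$ and $\mu\in\Q$.
\end{itemize}
\end{defn}

By Property LNR these lines are pairwise non-isomorphic. So, for a standard order, every horizontal idempotent of $\cN\otimes\mathbb H$ is a sum of some of the $P_a$. The order $0^+$ is standard by \eqref{gen}.

We use the following case of Kedlaya's theorem on good formal structures, \cite[Th.\,8.1.3]{Ked11}, combined with the description of regular connections in \cite[\S4.1]{Ked10}.

\begin{thm}[Kedlaya]\label{ked}
After finitely many point blow-ups of $\operatorname{Spec}R$, the total transform of $\{\la x\Delta=0\}$ has normal crossings, and the following holds at each crossing point $y_1=y_2=0$. Over $\C\ps{y_1^{1/h},y_2^{1/h}}[(y_1y_2)^{-1}]$, for some $h$, the connection $\cN$ is a direct sum of connections
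\[\ed+\ed Q+M_1\frac{\ed y_1}{y_1}+M_2\frac{\ed y_2}{y_2}.\]
Here $M_1,M_2$ are commuting constant matrices. The scalar $Q$ is either zero, or an invertible power series times $y_1^{-i}y_2^{-j}$, with $i,j\geq0$ not both zero.
\end{thm}

Consider the strict transforms of the two axes, together with the curves created by successively blowing up crossing points of such curves. They form a chain. Its members are labelled by the ratios $\operatorname{ord}\la/\operatorname{ord}x$, which we write as
\[0=\kappa_0<\kappa_1<\dots<\kappa_r=\infty .\]
At the point where the curves $\kappa_i$ and $\kappa_{i+1}$ meet, we can take for $y_1,y_2$ monomials in $\la,x$. They are small for $\kappa_i^+$, for $\kappa_{i+1}^-$ and for all weights in between. Since $\Delta$ is a monomial times a unit at each such point, the $x$-adic valuation of a nonzero root of $\Delta$ is one of $\kappa_1,\dots,\kappa_{r-1}$.

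\begin{lem}\label{cone}
If $\kappa_i^+$ is standard, then so is $\kappa_{i+1}^-$.
\end{lem}

\begin{proof}
The ring in Theorem \ref{ked} is contained in the fields of both orders. As $\kappa_i^+$ is standard, the rank one constituents of $\cN$ are pairwise non-isomorphic. So each pair $M_1,M_2$ has simple joint spectrum, and $\cN$ is a direct sum of lines over this ring. By uniqueness, the projectors are the series $P_a$. A nonzero $Q$ has the same leading term for both orders, and this term is large for both.
\end{proof}

After a substitution $x\mapsto x^h$, we assume that $\kappa_1,\dots,\kappa_{r-1}$ are integers, and that the eigenvalues of $A$ and $C$ lie in $\C\ps x$. The next three subsections prove the following statement.

\begin{prop}\label{cross}
Let $\kappa$ be a positive integer. Suppose that $\kappa^-$ is standard and that all roots of $\Delta$ have valuation at least $\kappa$. Then one of the following holds:
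\begin{itemize}
\item[(i)] $\sum_{a\in I}P_a$ preserves $L$, for some proper nonempty subset $I$;
\item[(ii)] $\kappa^+$ is standard, and all roots of $\Delta$ have valuation greater than $\kappa$.
\end{itemize}
\end{prop}

\subsection{The limit module}
Put $\ell=\la/x^\kappa$, so that $R\subseteq\C[\ell]\ps x$. For the order $\kappa^-$, the series with integer exponents form the field $\C\ls{\ell^{-1}}\ls x$. The $P_a$ are defined over this field. Choose generators $f_a$ of their images, with connection forms \eqref{rk1} given by $Q_a,\alpha_a,\mu_a$. If $m_a\geq2$, then
\[Q_a=x^{-d_a}\big(\overline Q_a(\ell)+O(x)\big),\qquad d_a=\kappa(m_a-1),\qquad\overline Q_a=\frac{\gamma_a\ell^{1-m_a}}{1-m_a}\big(1+O(\ell^{-1})\big).\]
The operator $\vartheta=x\nabla_x+\kappa\,\partial\la$ is $\C\ls{\ell^{-1}}$-linear, and
\[\vartheta f_a=\big(x\partial_xQ_a+\varepsilon_a\big)f_a,\qquad\varepsilon_a=\mu_a+\kappa(\alpha_a+1),\]
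where $\partial_x$ is taken at fixed $\ell$. For distinct blocks of size one, $\varepsilon_a-\varepsilon_b\notin\Q$. Multiplying $f_a$ by a power of $x$, we arrange that $0\leq\operatorname{Re}\varepsilon_a<1$. Let
\[\Lambda^-=\bigoplus_a\C\ls{\ell^{-1}}\ps x\,f_a .\]

\begin{lem}\label{rat}
The lattice $\Lambda^-$ is generated by elements of $\cN\otimes\C(\ell)\ls x$. If $m_a=1$, then $P_a$ is defined over $\C(\ell)\ls x$.
\end{lem}

\begin{proof}
Let $\mathbb K$ be an algebraic closure of $\C\ls{\ell^{-1}}$. The group $\Gamma=\operatorname{Aut}(\mathbb K/\C(\ell))$ acts on $\cN\otimes\mathbb K\ls x$ and commutes with $\vartheta$. The lines spanned by the $f_a$ are pairwise non-isomorphic as modules with the operator $\vartheta$. So $\Gamma$ permutes them, and it fixes those with $m_a=1$.

If $\sigma\in\Gamma$ and $\sigma f_a=gf_b$, then comparison of the constant terms of $\vartheta$ gives $\varepsilon_a=\varepsilon_b+\operatorname{ord}_xg$. Hence $\operatorname{ord}_xg=0$, and $\Lambda^-\otimes\mathbb K\ps x$ is $\Gamma$-stable. This lattice lies between $x^{\pm h}L\otimes\mathbb K\ps x$ for some $h$. It therefore corresponds to a $\Gamma$-stable subspace of a finite-dimensional space, and such a subspace is defined over $\mathbb K^\Gamma=\C(\ell)$.
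\end{proof}

Define
\[\cB=L\otimes_R\C[\ell]\ls x,\qquad\cL=\cB\cap\Lambda^-,\qquad\fL=\cL/x\cL .\]
The $\C[\ell]$-module $\fL$ is finitely generated and embeds in $\Lambda^-/x\Lambda^-$, so it is free. Hence $\cL$ is free of rank $k$ over $\C[\ell]\ps x$. By Lemma \ref{rat} it generates $\Lambda^-$, so that
\begin{equation}\label{span}
\fL\otimes_{\C[\ell]}\C\ls{\ell^{-1}}=\bigoplus_a\C\ls{\ell^{-1}}\,\overline f_a .
\end{equation}

On the coefficient of $f_a$, the operator $x^\kappa\partial$ acts as $\partial_\ell+\partial_\ell Q_a+\alpha_a/\ell$. This is bijective: if $m_a\geq2$ the middle term dominates $x$-adically, and if $m_a=1$ then $\alpha_a\notin\Z$. Put
\[\fb=x^{-\kappa}\partial^{-1},\qquad\fe=\fb\,x\nabla_x=\fb\vartheta-\kappa\ell .\]
Both operators preserve $\Lambda^-$. Modulo $x$, they act on the $a$-th summand of \eqref{span} by
\begin{align}
\fb&=0,&\fe&=h_a(\ell):=-\kappa\ell-d_a\overline Q_a/\overline Q{}'_a&&\text{if }m_a\geq2,\label{irr}\\
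\fb&=(\partial_\ell+\alpha_a/\ell)^{-1},&\fe&=\varepsilon_a\fb-\kappa\ell&&\text{if }m_a=1.\label{reg}
\end{align}
The terms of degree one in $h_a$ cancel, so that
\begin{equation}\label{bdd}
h_a\in\C\ps{\ell^{-1}} .
\end{equation}

On $L[x^{-1}]$ we have $\fb=x^{-\kappa}t$ and $\fe=x^{1-\kappa}\eta$. So $\fb$ and $\fe$ preserve $L[x^{-1}]$, its $x$-adic closure $\cB$, and therefore $\cL$. This is where the Poincar\'e rank of the deformation is used. Thus $\cL$ is a module over the algebra $\cA$ with generators $x,\ell,\fb,\fe$ and relations
\begin{gather*}
[x,\ell]=[x,\fb]=0,\qquad[\ell,\fb]=\fb^2,\\
[\fe,x]=x\fb,\qquad[\fe,\fb]=-\kappa\fb^2,\qquad[\fe,\ell]=-\fb(\fe+\kappa\ell).
\end{gather*}
Note that $\fb\cA=\cA\fb$.

\begin{defn}
An $\cA$-module $\fE$ is \emph{elementary with centre} $\beta\in\C$ if $x\fE=0$, $\fE$ is free of rank one over $\C[\ell]$, $\fe$ acts on $\fE/\fb\fE$ as $-\kappa\beta$, and one of the following holds:
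\begin{itemize}
\item[(I)] $\fb=0$ on $\fE$;
\item[(II)] $\fb$ is injective, and $\fe+\kappa\ell=\varepsilon\fb$ for a number $\varepsilon$, called the \emph{exponent}.
\end{itemize}
\end{defn}

\begin{lem}\label{liouville}
The module $\fL$ has a filtration with elementary quotients $\fE_1,\dots,\fE_k$. Let $\beta_a$ be the centre of $\fE_a$.
\begin{itemize}
\item If $m_a\geq2$, then $\fE_a$ has type {\rm(I)}, and $\overline Q_a=\gamma_a(\ell-\beta_a)^{1-m_a}/(1-m_a)$.
\item If $m_a=1$, then $\fE_a$ has type {\rm(II)} and exponent $\varepsilon_a$. If moreover $\beta_a=0$, then $\overline f_a\in\fL\otimes\C(\ell)$.
\end{itemize}
\end{lem}

\begin{proof}
Number the blocks of size one first. Intersect $\fL$ with the successive partial sums of their summands in \eqref{span}. By Lemma \ref{rat}, the quotients are submodules $\fE_a=\C[\ell]g_a$ of $\C\ls{\ell^{-1}}\overline f_a$, with $g_a\neq0$. By \eqref{reg}, $\fb$ raises the degree in $\ell$ by exactly one. Hence $\fb g_a=c(\ell-\beta_a)g_a$ for some $c\neq0$ and $\beta_a\in\C$, and $\fE_a$ is elementary with centre $\beta_a$. If $\beta_a=0$, this equation says that $g_a$ is a monomial in $\ell$ times $\overline f_a$.

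The remaining quotient of $\fL$ is a free $\C[\ell]$-module on which $\fb=0$. On it $\fe$ acts linearly, with eigenvalues $h_a$. By \eqref{bdd}, its characteristic polynomial has coefficients in $\C[\ell]\cap\C\ps{\ell^{-1}}=\C$. So each $h_a$ is a constant $-\kappa\beta_a$. As $\fe$ is diagonal in \eqref{irr}, it is annihilated by a squarefree polynomial over $\C$. Hence the quotient is a direct sum of modules of type (I). Finally, $h_a=-\kappa\beta_a$ means that $\overline Q{}'_a/\overline Q_a=(1-m_a)/(\ell-\beta_a)$.
\end{proof}

\subsection{The case of distinct centres}

\begin{lem}\label{ext}
Let $\fE,\fE'$ be elementary with centres $\beta\neq\beta'$. If both have type {\rm(II)}, assume that their exponents satisfy $\varepsilon-\varepsilon'\notin\Z$. Then $\operatorname{Hom}_{\cA}(\fE,\fE')=\operatorname{Ext}^1_{\cA}(\fE,\fE')=0$.
\end{lem}

\begin{proof}
A nonzero morphism is injective. It would force the types to agree, and then $\beta=\beta'$ in type (I), or $\varepsilon=\varepsilon'$ in type (II).

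Consider first an extension $0\to\fM'\to\fM\to\fE\to0$, where $\fM'$ is any module annihilated by $\fb$ and by $\fe+\kappa\beta'$. Then $\fM'\cap\fb^2\fM=0$. Indeed, in type (I) we have $\fb^2\fM=0$, and in type (II) the relation $\fb^2v\in\fM'$ implies $v\in\fM'$. On $\fE/\fb^2\fE$ the operator $\fe+\kappa\beta$ is nilpotent. So $\fM/\fb^2\fM$ is the sum of two generalized eigenspaces of $\fe$, one of which is $\fM'$. Both are submodules, because $\operatorname{ad}\fe$ is nilpotent on $\cA/\fb^2\cA$. This gives a retraction $\fM\to\fM'$, and settles the case where $\fE'$ has type (I).

Now let $\fE'$ have type (II), and let $0\to\fE'\to\fM\to\fE\to0$ be an extension. Put $Z=\fb$ if $\fE$ has type (I), and $Z=\fe+\kappa\ell-\varepsilon\fb$ otherwise. Then $Z$ annihilates $\fE$, and acts on $\fE'$ as a nonzero multiple of $\fb$. By the previous paragraph $\fM/\fb\fE'\cong\fE'/\fb\fE'\oplus\fE$, and this module is annihilated by $Z$. Hence $Z\fM=Z\fE'$, and $\fM=\fE'\oplus\ker Z$.

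It remains to see that $\ker Z$ is a submodule. For $Z=\fb$ this follows from $\fb\cA=\cA\fb$. Otherwise $[Z,\fb]=0$ and $[Z,\ell]=-\fb Z$, so $\ker Z$ is stable under $\fb$, $\ell$ and $\fe$. If $v\in\ker Z$, then $xv\in\fE'$, and $[Z,x]=\fb x$ gives $(\varepsilon'-\varepsilon)\fb xv=\fb xv$. Therefore $xv=0$.
\end{proof}

Suppose that the $\beta_a$ are not all equal. The module $x^j\cL/x^{j+1}\cL$ is $\fL$ with $\fe$ replaced by $\fe+j\fb$. This keeps the centres and adds $j$ to the exponents. So $\cL/x^j\cL$ has a finite filtration by elementary modules, and Lemma \ref{ext} applies to any two of them with different centres. Consequently $\cL/x^j\cL$ is, in a unique way, a direct sum indexed by the centres.

In the limit we obtain an $\cA$-linear idempotent $\Pi\neq0,1$ of $\cL$. It commutes with $\fb$ and $\fe$, hence with $\partial$ and $\nabla_x$. Since $\kappa^-$ is standard, $\Pi=\sum_{a\in I}P_a$ for some $I$. Now $\Pi$ has entries in $\C[\ell]\ls x$, so it contains no negative power of $\la$. The $P_a$ contain no negative power of $x$. Hence $\Pi\in M(k,R)$, which is case (i) of Proposition \ref{cross}.

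\subsection{The case of equal centres}
Suppose that $\beta_a=\beta$ for all $a$. We first locate the roots of $\Delta$.

Let $u$ be a root, and let $V_u\subseteq(L/tL)\otimes F$ be the generalized eigenspace of $A$. In any $\C\ps{t,x}$-basis of $L$, flatness gives $[A,C]=0$ and $\partial_xA=C+[C,B]+[A,W]$ for some matrices $B,W$. Multiply by the projector onto $V_u$ and take traces. This gives
\begin{equation}\label{trace}
\Tr(C|_{V_u})=\dim V_u\cdot\partial_xu .
\end{equation}

Let $c$ be an eigenvalue of $C$ on $V_u$. Choose a nonzero $F$-linear form $\chi$ on $(L/tL)\otimes F$ with $\chi A=u\chi$ and $\chi C=c\chi$. As $u/x^\kappa\in\C\ps x$, the induced map $L\to F$ extends continuously to $\cB$. The extension satisfies $\chi\fb=0$ and $\chi\fe=-x^{1-\kappa}c\,\chi$. Scale it so that $\chi(\cL)=\C\ps x$. Then $x^{1-\kappa}c\in\C\ps x$, and $\chi$ induces a nonzero form on $\fL/\fb\fL$. On this space $\fe+\kappa\beta$ is nilpotent, by Lemma \ref{liouville}. Hence $x^{1-\kappa}c\equiv\kappa\beta\pmod x$.

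By \eqref{trace}, every root satisfies $u\equiv\beta x^\kappa\pmod{x^{\kappa+1}}$. Since $\Tr A=0$, we conclude that $\beta=0$ and that all roots have valuation greater than $\kappa$.

Put $D=\C[\ell,\ell^{-1}]$. Now $\Delta=x^{\kappa n}(\ell^n+O(x))$ is a unit of $D\ls x$, so the connection is defined on $\cL\otimes D\ls x$. By Lemma \ref{liouville}, the leading coefficient of $\vartheta$ on $f_a$ is $\kappa\gamma_a\ell^{1-m_a}$ if $m_a\geq2$, and $\varepsilon_a$ if $m_a=1$. Corollary \ref{hensel}, with $y=x$ and $D'=\C\ls{\ell^{-1}}$, shows that the $P_a$ preserve $\cL\otimes D\ps x$. The ring $D\ls x$ is contained in the fields of both orders $\kappa^\pm$. So the same series $P_a$ decompose $\cN$ for the order $\kappa^+$.

A generator of $P_a(\cL\otimes D\ps x)$ has the form $w_af_a$, with $w_a$ a unit of $\C\ls{\ell^{-1}}\ps x$. Its connection form is that of $f_a$ plus $\ed\log w_a$, and has coefficients in $D\ls x$. If $m_a\geq2$, its part of lowest order in $x$ is $\gamma_a\la^{-m_a}\ed\la$. If $m_a=1$, it equals
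\[\alpha_a\frac{\ed\la}\la+\mu_a\frac{\ed x}x+\ed\log\overline w_a+O(x),\]
and $\overline w_a\in\C(\ell)$ by Lemma \ref{liouville}. In both cases the invariants for $\kappa^+$ are the required ones. This is case (ii), and Proposition \ref{cross} is proved.\qed

\subsection{Proof of Theorem \ref{formal}}
Start from $0^+$, and apply Lemma \ref{cone} and Proposition \ref{cross} alternately. If case (i) occurs, then $L$ is a direct sum of two formal deformations with fewer blocks, and (1) follows by induction. Otherwise $\infty^-$ is standard and $\Delta=\la^n$. We then call $L$ \emph{terminal}.

Let $L$ be terminal. Then $\cN=L[\la^{-1}]$, and the lines $P_a(\cN\otimes F\ls\la)$ have generators with
\[\la\partial f_a=\la^{1-m_a}(c_a+O(\la))f_a .\]
Here $c_a\in\gamma_a+x\C\ps x$ if $m_a\geq2$, and $c_a\in\gamma_a+\Q$ if $m_a=1$. The module $\Lambda=\cN\cap\bigoplus_aF\ps\la f_a$ lies between $\la^{\pm h}L$ for some $h$. It is free over $R$, because $\Lambda/\la\Lambda$ is finitely generated and torsion-free over $\C\ps x$. By Corollary \ref{hensel}, with $D=\C\ps x$ and $y=\la$, we have $\Lambda=\bigoplus\Lambda_a$, where $\Lambda_a=P_a\Lambda$.

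For every $j\in\Z$, the operator $\partial$ maps $\la^{j+m_a}\Lambda_a$ bijectively onto $\la^j\Lambda_a$. Hence $t^j\Lambda_a=\la^{jm_a}\Lambda_a$. It follows that $\cN=L[t^{-1}]$ and that the $P_a$ are meromorphic. Moreover $\Lambda_a$ is free over $\C\ps{t,x}$, and $\Lambda_a/t\Lambda_a\cong R/(\la^{m_a})$. If $m_a\geq2$, Lemma \ref{shear} applies to $\Lambda_a$ with $\gamma=c_a$. So the $P_i$ are meromorphic. This proves (1).

For (2), note that the induction has written $L$, after a substitution $x\mapsto x^h$, as a direct sum of twists of terminal deformations. For each of these, $\dim_F\ker A^j\leq\dim\ker A(0)^j$ for all $j$. If $L$ has constant block sizes, the sums of these inequalities over the summands are equalities. So each terminal summand has constant block sizes.

Let $L$ be such a summand, and let $m=\max m_a$. Then $\la^mL\subseteq tL$, so $\la^m\partial$ preserves $L$. Filter $L$ by its intersections with the partial sums of the lines $P_a\cN$. If $m\geq2$, this shows that the nonzero eigenvalues of $\la^m\partial$ on $L/\la L$ are the $c_a$ with $m_a=m$. If $m=1$, the eigenvalues are the $c_a$ shifted by integers. By Lemma \ref{split}, $P_a$ preserves $L$ whenever $m_a=m$. Then $P_aL=\la^j\Lambda_a$ for some $j$, and its pole part is one block of size $m$. The complement again has constant block sizes, and we repeat the argument.

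Thus the original $L$ equals $\bigoplus P_aL$. Twist the $a$-th summand as in \eqref{norm}; this twist depends only on $P_aL[t^{-1}]$. Then $P_aL$ is a free $R$-module of rank one with $(P_aL)[\la^{-1}]=P_aL[t^{-1}]$. The same holds for $P_aL'$. Hence $P_aL'=\la^jP_aL$ for some $j$, and reduction at $x=0$ gives $j=0$.\qed

\section{The universal deformation}\label{s4}

Define the linear subspace
\[T=\{\tau\in\C^n:\ \tau_{a,m_a}=\tau_{b,m_b}\text{ whenever $a$ and $b$ lie in the same packet}\}.\]
Its dimension is $n-k+s$. Besides the Hukuhara--Turrittin theorem, we use three classical results.
\begin{itemize}
\item[(A)] A $1$-Gevrey formal solution of a meromorphic linear system is, on a small sector around any given direction, the $1$-Gevrey asymptotic expansion of a true solution \cite{RS89}. Two functions with the same $1$-Gevrey expansion differ by $O(e^{-c/|t|})$, $c>0$, on closed subsectors \cite{Bal00}.
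\item[(B)] The formal projector attached to an eigenvalue of $A$ in a system \eqref{bnf} is $1$-Gevrey \cite[\S3.2]{Bal00}. The majorants in the proof are uniform on compact sets of parameters on which this eigenvalue stays apart from the others.
\item[(C)] (Malgrange--Sibuya theorem with parameters \cite{Mal83b,BV89,Sib90}.) Let sectors $U_\nu$ cover a punctured disc cyclically. Let $g_\nu(t,\tau)$ be holomorphic on $U_\nu\cap U_{\nu+1}$ and asymptotic to $\Id$, uniformly for small $\tau$. After shrinking, $g_\nu=W_\nu^{-1}W_{\nu+1}$, where the $W_\nu(t,\tau)$ are holomorphic on $U_\nu$ and have a common invertible asymptotic power series in $t$, uniformly in $\tau$.
\end{itemize}

\subsection{Construction}
As in \cite{Mal83b,Sab21}, we deform the formal model and keep the Stokes data constant. The additional step is to choose a Stokes cocycle adapted to the packets.

\begin{prop}\label{exist}
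There is an integrable deformation $\nabla^{\rm un}$ of $\nabla^o$ over $(T,0)$ which is formally isomorphic to $L^{\rm mod}|_T$. The isomorphism is a power series in $t$ with holomorphic coefficients, and is the identity at $\tau=0$.
\end{prop}

\begin{proof}
Choose $\widehat H\in GL(n,\C\ps t)$ which transforms $\nabla^o$ into a convergent connection $\nabla^{\rm nf}$ with convergent projectors $p_i=\widehat H^{-1}P^o_i\widehat H$. For this, take the formal normal form, written in a convergent basis of the lattice corresponding to $L_o$. For a packet $I$, put $p_I=\widehat H^{-1}P^o_I\widehat H$.

Cover the punctured disc by small sectors $U_\nu$, carrying isomorphisms $H_\nu$ from $\nabla^{\rm nf}$ to $\nabla^o$ asymptotic to $\widehat H$. By (A), we may assume that $U_\nu$ also carries, for each packet $I$, a horizontal endomorphism $P_{I,\nu}$ of $\nabla^o$ with $1$-Gevrey expansion $P^o_I$. Write $\equiv$ for equality up to $O(e^{-c/|t|})$. Then
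\[P_{I,\nu}P_{J,\nu}\equiv\delta_{IJ}P_{I,\nu},\qquad P_{I,\nu}\equiv P_{I,\nu+1}.\]
Replace $H_\nu$ by $\sum_IP_{I,\nu}H_\nu p_I$. It is still horizontal and asymptotic to $\widehat H$, and now $P_{I,\nu}H_\nu\equiv H_\nu p_I$. So the cocycle $g_\nu=H_\nu^{-1}H_{\nu+1}$ satisfies $g_\nu p_I\equiv p_Ig_\nu$.

Let $i\neq j$ be sheets of blocks $a,b$. The component $p_ig_\nu p_j$ is either zero, or equal to $\exp(q^o_j-q^o_i)$ times a factor whose norm lies between two powers of $|t|$. If $u_a=u_b$ but $a,b$ lie in different packets, this component is $\equiv0$. It must then vanish, since $q^o_j-q^o_i$ has degree less than one.

In all other cases, \eqref{deg} and the definition of $T$ give
\[\deg_z(\rho_j-\rho_i)\leq\deg_z(q^o_j-q^o_i)\qquad\text{for }\tau\in T.\]
Shrink the overlaps so that their closures contain no Stokes line. Then, for every nonzero component, the leading term of $q^o_j-q^o_i$ has negative real part on the closed overlap. The same is true of $q^o_j-q^o_i+\rho_j-\rho_i$ for small $\tau\in T$.

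Put $\rho=\sum\rho_ip_i$. We have shown that $e^{-\rho}g_\nu e^{\rho}$ is asymptotic to $\Id$, uniformly for small $\tau\in T$. It is an automorphism of $\nabla^{\rm nf}+\sum\ed\rho_i\cdot p_i$. Factor it as in (C). The transforms of this connection by the $W_\nu$ glue to a flat connection on the punctured disc times $(T,0)$. By the asymptotics, it has a pole of Poincar\'e rank one and is formally isomorphic to $L^{\rm mod}|_T$. At $\tau=0$, the matrices $H_\nu W_\nu^{-1}$ glue to a holomorphic isomorphism with $\nabla^o$. By \cite[Th.\,VI.2.1]{Sab07}, the result can be put in the form \eqref{def}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose coordinates $x$ centred at $x_o$, and let $L$ be the formal completion of $\nabla$.

\smallskip
\noindent{\bf Step 1. The projectors are meromorphic.}
For $h\in\mathbb N$, consider the vectors $v$ such that the restrictions of the $P_i$ to the line $\C v$ have pole order at most $h$. They form an algebraic subset of $\C^{\dim X}$. By Theorem \ref{formal}(1) these countably many subsets cover $\C^{\dim X}$, so one of them is the whole space. Hence the $P_i$ are meromorphic.

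\smallskip
\noindent{\bf Step 2. The map $\varphi$.}
The ring $\C\ps{t^{1/p},x}[t^{-1}]$ is factorial, so the image of $P_i$ over it is free of rank one. Write a generator as $g_ie_i$, where $e_i$ is the parallel transport of its value at $x=0$. Then $g_i\in\C\ls{t^{1/p}}\ps x$ equals $1$ at $x=0$. The $x$-derivatives of $\log g_i$ are meromorphic, hence so is $\log g_i$. Let $r_i\in\C\ps x[z^{1/p}]$ be its polar part.

Then $e^{r_i}e_i$ is again a generator. Among polar parts vanishing at $x=0$, this property determines $r_i$. So the $r_i$ are permuted by the Galois group, and $r_{(a,\zeta)}$ is a polynomial in $\zeta z^{1/m_a}$ depending only on $a$.

The $q^o_i+r_i$ are the determining polynomials of a system of Poincar\'e rank one defined over the fraction field of $\C\{x\}$. So they have degree at most one, and their coefficients are algebraic over that field. Since $\C\{x\}$ is algebraically closed in $\C\ps x$, these coefficients converge. Thus $r_i=\rho_i(z,\varphi(x))$ for a holomorphic germ $\varphi\colon(X,x_o)\to(\C^n,0)$.

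The identity of $L_o$ extends uniquely to a horizontal isomorphism from $\varphi^*L^{\rm mod}$ to $L$ over $\C\ls t\ps x$. It sends the constant generators of the sheets to the $e^{r_i}e_i$. So it is meromorphic, together with its inverse, and $\varphi$ is the only map with this property. Reading off the terms of degree one, we also find that the eigenvalues of $A$ are
\begin{equation}\label{eig}
u_a(x)=u_a-\varphi_{a,m_a}(x),\qquad a=1,\dots,k.
\end{equation}

\smallskip
\noindent{\bf Step 3. The map $\varphi$ takes values in $T$.}
Otherwise there are blocks $a,b$ in one packet, and a line through $x_o$, on which $u_a(x)\not\equiv u_b(x)$. Restrict to this line, and let $I$ be the set of blocks $c$ with $u_c(x)\equiv u_a(x)$. For $0<|x|\leq\delta$, the eigenvalue $u_a(x)$ stays apart from the other eigenvalues. Its formal projector $\sum\Pi_j(x)t^j$ has coefficients which are meromorphic on $|x|\leq\delta$, with poles at most at $0$. By (B),
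\[\|\Pi_j(x)\|\leq K^{j+1}j!\qquad\text{for }|x|=\delta.\]
By uniqueness over $\C\ls x\ls t$, this projector equals $\sum_{c\in I}P_c$. So the $\Pi_j$ are holomorphic at $0$, and the maximum principle shows that $P^o_I$ is $1$-Gevrey. This is a contradiction, since $I$ contains $a$ but not $b$.

\smallskip
\noindent{\bf Step 4. The gauge transformation.}
Let $C'$ be the matrix of $1$-forms of $\varphi^*\nabla^{\rm un}$ in \eqref{def}. The completely integrable system
\[\ed_xG=z\,(CG-GC'),\qquad G(z,x_o)=\Id,\]
has a unique solution, which is holomorphic and invertible for $z\in\C$ and $x$ near $x_o$. It satisfies $G(0,x)=\Id$. By flatness it also intertwines the $z$-components of the two connections.

The Taylor coefficients of $G$ in $x$ are polynomials in $z$. Through Proposition \ref{exist}, its Taylor series is the horizontal isomorphism of Step 2. So these polynomials have bounded degree, and $G$ is polynomial in $z$. The same holds for $G^{-1}$. The uniqueness of $\varphi$ was shown in Step 2. This proves (1).

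\smallskip
\noindent{\bf Step 5. Strict universality.}
The pole part of $\nabla^{\rm un}$ is holomorphically similar to that of $L^{\rm mod}|_T$, so (a) implies (b). The superdiagonal of a holomorphic Jordan matrix is constant, so (b) implies (c). Assume (c). On every line through $x_o$, Theorem \ref{formal}(2) shows that $G$ identifies $\varphi^*L^{\rm mod}$ with $L$. So $G$ has no pole at $z=\infty$, and $G(z,x)=G(0,x)=\Id$. This gives (a).\qed

\subsection{Proof of Corollary \ref{cor}}
Part (1) follows from \eqref{eig} and $\varphi(X)\subseteq T$. The bound is attained by $\nabla^{\rm un}$.

For (2), a simple spectrum requires $n\leq s\leq k$, so all blocks have size one. Conversely, if $A_o$ is diagonalizable, then (L2) implies the hypotheses of \cite[Th.\,4.9]{Sab21}, which provides such a deformation.

For (3), the regular case is Malgrange's theorem. Suppose that $a\neq b$, $u_a=u_b$ and $m_a\geq m_b$. There are an injection $\iota$ of block $b$ into block $a$, and a surjection $\pi$ of block $a$ onto block $b$, both commuting with $A_o$. Extend them by zero to the other blocks. Then $[\iota,\pi]\neq0$, because $\iota\pi$ is nonzero on block $a$.

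Lift $\iota$ to a $\C\ps t$-linear map $\psi\colon L_{o,b}\to L_{o,a}$. Then $\psi^2=0$ and $[\la,\psi]\equiv0\pmod t$. Apply the gauge transformation $\Id+x\psi/t$ to the constant deformation. It replaces $\la$ by $\la+x(t^{-1}[\la,\psi]-\psi)$, and $t\partial_x$ by $t\partial_x+\psi$. The result is a formal deformation. Truncating $\psi$ at a high order in $t$ gives a convergent basis of the same lattice. So there is an integrable deformation with $C(0)=-\iota\,\ed x$, and likewise one with $C(0)=-\pi\,\ed x$.

If both were induced by a single deformation, then $\iota$ and $\pi$ would be values of its form $C$ at the base point. They would commute, by the equation $C\wedge C=0$.\qed

\appendix
\section{Two examples}

\subsection{The packets depend on the residue}\label{exp}
Let
\[A_o=\begin{pmatrix}0&1&0\\0&0&0\\0&0&0\end{pmatrix},\qquad B_o=\begin{pmatrix}0&0&0\\1&0&1\\0&0&\alpha\end{pmatrix}.\]
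Here $S_2=1$ and $S_1=\alpha$, so Property LNR holds for all $\alpha\in\C$. One formal summand is spanned by $e_1,e_2$. The other is spanned by a vector $f=e_3+y_1e_1+y_2e_2$ with $\la f=\alpha tf$. Solving this equation gives $y_2=-t(t\partial_t-\alpha)y_1$ and $y_1=\sum c_jt^j$, where
\[c_0=-1,\qquad c_{j+1}=(j-\alpha)(j+1-\alpha)\,c_j .\]
If $\alpha$ is a non-negative integer, the series terminates. There are then two packets, $\dim T=3$, and the triple eigenvalue can be split. For all other $\alpha$, the $c_j$ grow like $(j!)^2$, up to a power of $j$. There is then one packet, $\dim T=2$, and no integrable deformation splits the eigenvalue, although the formal model does.

\subsection{Rational resonance}\label{exr}
The following deformation belongs to a family in \cite[App.\,A.2]{Cot}. Take $A_o=0$, $B_o=\operatorname{diag}(\frac12,0)$ and
\[A=\begin{pmatrix}x^2&x\\x^3&-x^2\end{pmatrix},\qquad C=\frac2x\,A\,\ed x .\]
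The equations \eqref{int} hold, and (L2) fails. For $x\neq0$, the exponents of formal monodromy are $\frac14(1\pm2^{-1/2})$. They are not congruent modulo $\Z$ to the exponents $\frac12,0$ of $\nabla^o$. So this deformation is not meromorphically equivalent to a pull-back of the formal model. In particular, rational differences cannot be replaced by integer differences in (L2).

\end{document}
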